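\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\Acal{{\mathcal A}}
\def\Fcal{{\mathcal F}}
\def\Kbar{{\bar K}}
\def\hhat{{\hat h}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Petsche's Theorem on $S$-Integral Preperiodic Points]{An Elementary Proof of Petsche's Theorem on $S$-Integral Preperiodic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petsche proved that a rational map over a number field has only finitely many preperiodic points which are $S$-integral with respect to a non-preperiodic, totally Fatou point. We give a short proof which uses a pair of determinants in place of equidistribution, and the Schwarz lemma in place of the structure theory of the Fatou set. The Fatou condition is needed only at the places in $S$.
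\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, an algebraic closure $\Kbar$, and a finite set $S$ of places of $K$ containing the archimedean ones. For a place $v$, write $\CC_v$ for the completed algebraic closure of $K_v$. A point $Q\in\PP^1(\Kbar)$ is $S$-integral with respect to $P\in\PP^1(\Kbar)$ if, for every $v\notin S$ and all $K$-embeddings $\sigma,\tau:\Kbar\hookrightarrow\CC_v$, the points $\sigma(P)$ and $\tau(Q)$ have different reductions.

Now let $\phi\in K(z)$ have degree $d\geq2$, and write $\phi^n$ for its $n$-th iterate. The preperiodic points of $\phi$ are those with finite forward orbit. The following conjecture predicts that they are rarely integral.

\begin{conj}[Ih]\label{IhConj}
If $P\in\PP^1(\Kbar)$ is not preperiodic, then only finitely many preperiodic points of $\phi$ in $\PP^1(\Kbar)$ are $S$-integral with respect to $P$.
\end{conj}

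This is a theorem of Baker-Ih-Rumely \cite{BIR} for power maps and Latt\`es maps, and of Ih-Tucker \cite{IhTucker} for Chebyshev maps. Petsche \cite{Petsche} treated arbitrary $\phi$ under a hypothesis on $P$. Call $P$ totally Fatou at $v$ if $\sigma(P)$ lies in the $v$-adic Fatou set of $\phi$ (see \S\ref{Prelim}) for every $K$-embedding $\sigma:\Kbar\hookrightarrow\CC_v$. Petsche's theorem is that Conjecture \ref{IhConj} holds when $P$ is totally Fatou at every place of $K$. We will prove it in a slightly stronger form.

\begin{thm}\label{MainThm}
Let $K$, $S$, and $\phi$ be as above. Suppose that $P\in\PP^1(\Kbar)$ is not preperiodic, and is totally Fatou at each $v\in S$. Then only finitely many preperiodic points of $\phi$ in $\PP^1(\Kbar)$ are $S$-integral with respect to $P$.
\end{thm}

{\em Example.} Take $K=\QQ$, let $S$ consist of the archimedean place, and let $\phi(z)=2z^2/(4z^2+7z+1)$. We have $\phi(\infty)=1/2$, and $0<\phi(x)<2x/7$ for $x>0$. So the orbit of $\infty$ is infinite and tends to the attracting fixed point $0$, which places $\infty$ in the complex Fatou set. By Theorem \ref{MainThm}, only finitely many algebraic integers are preperiodic. This case is left undecided in Example 3 of the arXiv version of \cite{Petsche}, because $\infty$ lies in the $2$-adic Julia set.

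\medskip

Petsche's proof has a local part and a global part. The local part shows that preperiodic points do not accumulate in the Fatou set. It rests on the finiteness of the number of complex Fatou cycles, and on Rivera-Letelier's classification theorem and theory of quasiperiodicity domains \cite{RL}. The global part uses the equidistribution of small points on the Berkovich line, together with properties of the canonical measures and their Arakelov-Green's functions. The later work of Young \cite{Young}, which makes the theorem effective for polynomials, follows the same plan with a quantitative equidistribution theorem.

We keep the division into two parts, but use none of these tools. For the local part (Proposition \ref{DiscProp}), a single preperiodic point close to a Fatou point gives a bounded invariant domain containing a fixed point, and the Schwarz lemma applies there. For the global part (Proposition \ref{DetProp}), we write a power of $\phi^n(P)$ as the ratio of two determinants formed from the integral preperiodic points. If there are infinitely many such points, the trivial estimate for a determinant shows that the height of $\phi^n(P)$ is $O(d^{n/2})$, whereas it ought to grow like $d^n$. Apart from first courses in complex and $p$-adic analysis, we need only the basic properties of heights recalled in \S\ref{HeightSect}. Places of bad reduction require no separate treatment.

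Several of the ideas are borrowed. Applying the product formula to a Vandermonde determinant goes back to Fekete \cite{Fekete}. Estimating that determinant as Mahler did \cite{Mahler}, but in a basis adapted to a dynamical system, is the method of Benedetto \cite{BenedettoPreper} and Baker \cite{Baker}. Our basis \eqref{Basis} is a variant of the one in \cite{Baker}, Prop.~2.6, which in turn derives from Baker-Rumely \cite{BakerRumely}. The step which appears to be new is to extend this basis in two ways and compare the results. Proposition \ref{DiscProp} is Petsche's statement. Our proof of it at archimedean places is the classical analysis of a self-map of a hyperbolic surface (see \cite{Milnor}, \S5). At the other places we pass to an iterate close to the identity, as in \cite{RL} and \cite{Poonen}, and then imitate Minkowski's proof that small congruence subgroups are torsion-free.

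\section{Preperiodic Points Over Local Fields}

\subsection{Discs and the Fatou set}\label{Prelim}

Let $|\cdot|_v$ be the absolute value on $\CC_v$ extending the usual real or $p$-adic one on $\QQ$. In this section $v$ is fixed, and we write $|\cdot|$ for $|\cdot|_v$. The chordal metric on $\PP^1(\CC_v)=\CC_v\cup\{\infty\}$ is
\begin{equation*}
\delta_v\big((x_0:x_1),(y_0:y_1)\big)=\frac{|x_0y_1-x_1y_0|}{\|(x_0,x_1)\|\,\|(y_0,y_1)\|},
\end{equation*}
with the Euclidean norm if $v$ is archimedean and the maximum norm otherwise. In the latter case, two points have different reductions exactly when their distance is $1$. In both cases the M\"obius isometries act transitively. We put
\begin{equation*}
D_r(P)=\{Q\in\PP^1(\CC_v)\mid\delta_v(P,Q)<r\},\qquad E_r=\{z\in\CC_v\mid |z|<r\}.
\end{equation*}

The Fatou set $\Fcal_v(\phi)$ is the interior of the set of points at which $\{\phi^n\}$ is equicontinuous for $\delta_v$. All we will use about a point $P\in\Fcal_v(\phi)$ is that, for some $0<r<1$,
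\begin{equation}\label{Equicont}
\phi^n(D_r(P))\subseteq D_{1/4}(\phi^n(P))\qquad\text{for all }n\geq1.
\end{equation}

\subsection{The non-archimedean Schwarz lemma}\label{SchwarzSect}

Suppose that $v$ is non-archimedean. Let $g$ be a nonconstant rational function with $g(0)=0$ and no pole in $E_r$. Then $g(z)=\sum_{j\geq1}c_jz^j$ on $E_r$, and the Newton polygon shows that $g(E_r)=E_s$, where $s=\sup_j|c_j|r^j$; see \cite{BenedettoBook}, Ch.~3. In particular, if $g(E_r)\subseteq E_R$, then $|c_j|\leq R/r^j$ for all $j$. Estimating term by term, we obtain for $x,y\in E_r$
\begin{gather}
|g(x)|\leq (R/r)\,|x|,\label{Schwarz1}\\
|g(x)-g(y)-g'(0)(x-y)|\leq (R/r^2)\max\{|x|,|y|\}\,|x-y|.\label{Schwarz2}
\end{gather}

\subsection{Preperiodic points do not accumulate in the Fatou set}

\begin{prop}\label{DiscProp}
Let $\phi\in\CC_v(z)$ have degree at least two. Then each point of $\Fcal_v(\phi)$ has a neighborhood containing only finitely many preperiodic points.
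\end{prop}

\begin{proof}
Let $\Acal$ be the set of accumulation points of the set of preperiodic points. It is the same for $\phi$ as for any iterate of $\phi$, and $\phi(\Acal)\subseteq\Acal$ because $\phi$ is continuous and finite-to-one. Suppose that $P\in\Acal\cap\Fcal_v(\phi)$.

Let $U=D_r(P)$ be as in \eqref{Equicont}, and choose a preperiodic point $Q\in U$. If $v$ lies over a prime $p$, choose it so that $\delta_v(P,Q)<|p|r$. There is an iterate $\psi$ of $\phi$ which fixes $\psi(Q)$, and after conjugating by a M\"obius isometry we may assume that $\psi(Q)=0$. Put
\begin{equation*}
W=\bigcup_{n\geq1}\psi^n(U),\qquad w=\psi(P),\qquad \lambda=\psi'(0).
\end{equation*}
Each $\psi^n(U)$ contains $0$, and so lies in $D_{1/2}(0)$ by \eqref{Equicont}. Thus $W$ is a bounded subset of $\CC_v$, with $\psi(W)\subseteq W$ and $w\in W\cap\Acal$.

We first observe that
\begin{equation}\label{NotAttr}
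\text{if $|\lambda|<1$, then $\psi^n(w)$ does not tend to $0$.}
\end{equation}
Indeed, if $|\lambda|<1$, there is some $\epsilon>0$ such that $0<|\psi(z)|<|z|$ for all nonzero $z\in E_\epsilon$. These points have infinite orbits, so $E_\epsilon$ is disjoint from $\Acal$, and hence from the orbit of $w$.

\medskip

{\em The archimedean case.} Here $W$ is a bounded, connected, open subset of $\CC$, so there is a holomorphic universal covering $\pi:E_1\to W$ with $\pi(0)=0$. Lift $\psi$ to a holomorphic map $g:E_1\to E_1$ with $\pi\circ g=\psi\circ\pi$ and $g(0)=0$; then $g'(0)=\lambda$. By the Schwarz lemma, either $|\lambda|<1$ and $g^n\to0$ pointwise, or $|\lambda|=1$ and $g(\zeta)=\lambda\zeta$. The first alternative is excluded by \eqref{NotAttr}.

In the second, $\lambda$ is not a root of unity, since no iterate of $\psi$ is the identity on $W$. The nonconstant function $\pi$ takes each value only finitely often on a circle about $0$. So for $\zeta\neq0$ the orbit $\{\pi(\lambda^n\zeta)\}$ of $\pi(\zeta)$ is infinite. Therefore $0$ is the only preperiodic point in $W$, contradicting $w\in\Acal$.

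\medskip

{\em The non-archimedean case.} A M\"obius isometry identifies $U=D_r(Q)$ with $E_r$, and $Q$ with $0$. By \S\ref{SchwarzSect}, each $\psi^n(U)$ is therefore of the form $E_s$, and so $W=E_R$ for some $R>0$. By \eqref{Schwarz1} and the choice of $Q$, the point $w$ lies in the smaller disc $X=E_{|p|R}$. Applying \eqref{Schwarz1} and \eqref{Schwarz2} to $\psi^n:E_R\to E_R$, we find that $|\lambda|\leq1$, that $\psi(X)\subseteq X$, and that
\begin{equation}\label{NearLinear}
|\psi^n(x)-\psi^n(y)-\lambda^n(x-y)|<|p|\,|x-y|
\end{equation}
for all $n\geq0$ and all distinct $x,y\in X$. In particular $|\psi(x)|\leq\max\{|\lambda|,|p|\}|x|$ on $X$, so \eqref{NotAttr} forces $|\lambda|=1$. Then $\psi$ is injective on $X$ by \eqref{NearLinear}, and every preperiodic point in $X$ is periodic.

Choose $q\geq1$ with $|\lambda^q-1|<|p|$. This is possible because $\lambda$ is congruent modulo $p^2$ to a unit in a finite extension of $\QQ_p$, and the integers of that field form a finite ring modulo $p^2$. We claim that $\psi^q$ fixes every periodic point $x\in X$. If not, then $x$ has exact period a prime $\ell$ under some iterate $g$ of $\psi^q$. Put $u=g(x)-x\neq0$. Since $|\lambda^n-1|<|p|$ whenever $q$ divides $n$, applying \eqref{NearLinear} to the points $g(x)$ and $x$ gives
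\begin{equation*}
|g^{j+1}(x)-g^j(x)-u|<|pu|\qquad(0\leq j<\ell).
\end{equation*}
The quantities inside the absolute value on the left add up to $-\ell u$. Hence $|\ell|<|p|$, which is false for every prime $\ell$. This proves the claim. As $\psi^q$ has finitely many fixed points, $X$ contains finitely many preperiodic points, again contradicting $w\in\Acal$.
\end{proof}

\section{Heights, Determinants, and the Proof of Theorem \ref{MainThm}}

\subsection{Weil heights and canonical heights}\label{HeightSect}

For each place $v$ of $K$ put $n_v=[K_v:\QQ_v]/[K:\QQ]$; the sum of $n_v$ over the archimedean places is $1$. If $x_0,\dots,x_N$ lie in a finite extension $L/K$ and are not all zero, their Weil height is
\begin{equation}\label{HeightDef}
h(x_0:\dots:x_N)=\sum_v\frac{n_v}{[L:K]}\sum_{\sigma:L\hookrightarrow\CC_v}\log\max_i|\sigma(x_i)|_v,
\end{equation}
where $\sigma$ runs over the $K$-embeddings. This is independent of $L$, and by the product formula it depends only on the point $(x_0:\dots:x_N)$ of projective space.

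The canonical height of Call-Silverman \cite{CallSilverman} is a function $\hhat_\phi:\PP^1(\Kbar)\to\RR_{\geq0}$ which satisfies
\begin{equation}\label{CanHeight}
\hhat_\phi\circ\phi=d\,\hhat_\phi\qquad\text{and}\qquad|h-\hhat_\phi|\leq c_\phi
\end{equation}
for some constant $c_\phi$, and which vanishes exactly at the preperiodic points (\cite{Silverman}, Thms.~3.20 and 3.22). In particular, $h(Q)\leq c_\phi$ for every preperiodic point $Q$.

\subsection{A height inequality}

The next result involves no dynamics.

\begin{prop}\label{DetProp}
Let $f\in\Kbar(z)$ have degree $e\geq1$. Suppose that $z_1,z_2,\dots$ is an infinite sequence of distinct elements of $\Kbar$, and that $\rho$ and $c$ are constants with
\begin{equation*}
h(1:z_1:\dots:z_N)\leq\rho\qquad\text{and}\qquad h(f(z_N))\leq c
\end{equation*}
for all $N\geq1$. Then for every integer $t\geq1$,
\begin{equation*}
h(f(\infty))\leq t\rho+(1+e/t)\,c.
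\end{equation*}
\end{prop}

\begin{proof}
Write $f=A/B$ with $A,B\in\Kbar[z]$ coprime, and let $a,b$ be the coefficients of $z^e$ in $A,B$. Thus $f(\infty)=(a:b)$. Let $m\geq1$, and put
\begin{equation*}
M=(m+1)e,\qquad k=tm,\qquad N=M+k.
\end{equation*}
The $M$ polynomials
\begin{equation}\label{Basis}
z^jA^iB^{m-i}\qquad(0\leq i\leq m,\quad 0\leq j<e)
\end{equation}
have degree less than $M$, and they are linearly independent. For suppose that $\sum_iC_iA^iB^{m-i}=0$, where the $C_i$ have degree less than $e$ and are not all zero. By symmetry we may assume that $\deg A=e$. If $i$ is least with $C_i\neq0$, then $A$ divides $C_iB^{m-i}$, and so divides $C_i$, which is impossible. Hence the $M\times M$ matrix of coefficients of \eqref{Basis} has determinant $\Delta_0\neq0$.

Append to \eqref{Basis} the $k$ polynomials
\begin{equation}\label{Extra}
z^jA^m\qquad(e\leq j<e+k).
\end{equation}
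Their degrees are at most $M,M+1,\dots,N-1$ respectively, and in each case the coefficient in that degree is $a^m$. So the $N\times N$ coefficient matrix of the enlarged list is block triangular, with determinant $\Delta_0a^{mk}$. Let $\Delta_A$ be the determinant whose $s$-th row consists of the values of these $N$ polynomials at $z_s$, for $1\leq s\leq N$. Define $\Delta_B$ in the same way, with $B^m$ replacing $A^m$ in \eqref{Extra}. If $V\neq0$ is the Vandermonde determinant of $z_1,\dots,z_N$, then
\begin{equation*}
\Delta_A=V\Delta_0\,a^{mk}\qquad\text{and}\qquad\Delta_B=V\Delta_0\,b^{mk}.
\end{equation*}
Consequently
\begin{equation}\label{Ratio}
h(\Delta_A:\Delta_B)=h(a^{mk}:b^{mk})=mk\,h(f(\infty)).
\end{equation}

We now estimate the two determinants directly. Embed $\Kbar$ in some $\CC_v$, and put
\begin{equation*}
R=\max\{1,|z_1|_v,\dots,|z_N|_v\},\qquad H_s=\max\{|A(z_s)|_v,|B(z_s)|_v\}.
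\end{equation*}
An entry in row $s$, in a column whose index in \eqref{Basis} or \eqref{Extra} is $j$, has absolute value at most $R^jH_s^m$. The sum of $j$ over all columns is at most $Me+k(e+k)=Ne+k^2$. Expanding the determinants gives
\begin{equation*}
\max\{|\Delta_A|_v,|\Delta_B|_v\}\leq N!\;R^{Ne+k^2}\prod_{s=1}^NH_s^m,
\end{equation*}
and the factor $N!$ may be omitted when $v$ is non-archimedean. Take logarithms, and sum over all places and embeddings as in \eqref{HeightDef}. Since $(A(z_s):B(z_s))=f(z_s)$, the hypotheses and \eqref{Ratio} yield
\begin{equation*}
mk\,h(f(\infty))\leq N\log N+(Ne+k^2)\rho+mNc.
\end{equation*}
Finally, divide by $mk=tm^2$ and let $m\to\infty$. As $N/m\to e+t$, the right-hand side tends to $t\rho+(1+e/t)c$.
\end{proof}

\subsection{The proof of Theorem \ref{MainThm}}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Suppose that $Q_1,Q_2,\dots$ is an infinite sequence of distinct preperiodic points, all $S$-integral with respect to $P$. For each place $v$ there is a number $0<r_v\leq1$ such that
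\begin{equation}\label{Separated}
\delta_v(\sigma(P),\sigma(Q_i))\geq r_v
\end{equation}
for all $i$ and all $K$-embeddings $\sigma:\Kbar\hookrightarrow\CC_v$. For $v\notin S$, integrality allows us to take $r_v=1$. For $v\in S$, we use Proposition \ref{DiscProp}: the points $\sigma(Q_i)$ are preperiodic, while the finitely many points $\sigma(P)$ lie in $\Fcal_v(\phi)$ and are not preperiodic.

Let $\gamma(z)=z$ if $P=\infty$, and let $\gamma(z)=P+1/z$ otherwise, so that $\gamma(\infty)=P$. The points $z_i=\gamma^{-1}(Q_i)$ are distinct elements of $\Kbar$. Explicitly, $z_i=Q_i$ in the first case, and $z_i=1/(Q_i-P)$ in the second, with $z_i=0$ if $Q_i=\infty$. For $x,y\in\CC_v$ we have $|x|_v\leq1/\delta_v(\infty,x)$ and $\delta_v(x,y)\leq|x-y|_v$. So in either case \eqref{Separated} gives $|\sigma(z_i)|_v\leq1/r_v$, and therefore
\begin{equation*}
h(1:z_1:\dots:z_N)\leq\rho:=\sum_{v\in S}n_v\log(1/r_v)\qquad\text{for all }N\geq1.
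\end{equation*}

Let $n\geq1$ and $f=\phi^{2n}\circ\gamma$. Each $f(z_i)=\phi^{2n}(Q_i)$ is preperiodic, and so has height at most $c_\phi$. By \eqref{CanHeight} and Proposition \ref{DetProp}, with $e=d^{2n}$ and $t=d^n$,
\begin{equation*}
d^{2n}\,\hhat_\phi(P)-c_\phi\leq h(\phi^{2n}(P))\leq d^n\rho+(1+d^n)c_\phi.
\end{equation*}
Dividing by $d^{2n}$ and letting $n\to\infty$ gives $\hhat_\phi(P)=0$. Thus $P$ is preperiodic, contrary to hypothesis.
\end{proof}

\end{document}
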